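\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Many Dispatchers and Stationary Delay\\under Join-Idle-Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Join-idle-queue lets many dispatchers share a pool of servers without communicating with one another.
We determine the stationary cost of this separation for Poisson arrivals and exponential servers.
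With $N$ servers, $R\ge2$ dispatchers, and spare capacity $\Delta\le N/2$, the mean waiting time lies within absolute constant factors of $\min\{R,N\}/\Delta$.
It therefore vanishes exactly when the spare capacity per dispatcher diverges.
In heavy traffic with bounded delay, the mean is asymptotic to $R/\Delta$ whenever $R\to\infty$, which confirms the approximation of Lu et al.\ in this range.
For fixed $R$, the numerator becomes $R+1$ when $\Delta\ll\sqrt N$ and $R-1$ when $\Delta\gg\sqrt N$.
In the first case, the scaled waiting population has a Gamma limit of shape $R+1$.
On the Halfin--Whitt scale, the stationary system converges to the unique invariant law of an $(R+1)$-dimensional reflected diffusion.
The proofs extend You's idleness-weighted tail estimates to systems in which jobs join busy servers while other servers are idle.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

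A large service cluster usually receives its jobs through many dispatchers.
Lu et al.~\cite{Lu} designed join-idle-queue (JIQ) for this setting.
A server that becomes idle leaves a token with one dispatcher, and a dispatcher without tokens routes at random.
The dispatchers never exchange information, so one of them may run out of tokens while another holds a surplus.
We ask how much delay this causes, and how many dispatchers a heavily loaded system can support.

Suppose there are $N$ rate-one servers, $R$ dispatchers, spare capacity $\Delta$, and load $\rho=1-\Delta/N$.
Under simplifying assumptions on the token lists, the analysis in~\cite{Lu} gives the approximation
\begin{equation}
 \E T\approx\frac{\rho}{(1-\rho)(1+N/R)}=\frac{\rho}{\Delta}\cdot\frac{RN}{R+N}
 \label{eq:lu}
\end{equation}
for the mean waiting time.
The rigorous theory covers two edges of the parameter space.
When $R$ and $\rho$ are fixed, Stolyar~\cite{Stolyar2017} proved that waiting vanishes as $N\to\infty$.
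When $R=1$, many-server heavy-traffic limits are available~\cite{Mukherjee2016,You}.
To our knowledge, the many-server heavy-traffic behavior of JIQ has remained open for every $R\ge2$, and so has the accuracy of~\eqref{eq:lu} in heavy traffic.

We show that~\eqref{eq:lu} has the correct order for every $N$, every $R\ge2$, and every load of at least one half (Theorem~\ref{thm:order}).
We then find the exact constant along heavy-traffic sequences with bounded delay (Theorem~\ref{thm:mean}).
The approximation is asymptotically exact along these sequences when $R\to\infty$.
For fixed $R$, it undercounts by one dispatcher when $\Delta\ll\sqrt N$ and overcounts by one when $\Delta\gg\sqrt N$.
We also identify the stationary limit laws in nondegenerate slowdown (NDS), the super-Halfin--Whitt window, and the Halfin--Whitt regime (Theorems~\ref{thm:gamma} and~\ref{thm:hw}).

These results come from a reciprocal relation between the number $I$ of idle servers and the number $W$ of waiting jobs.
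Suppose that a fraction $a$ of arrivals is routed at random in heavy traffic.
Each token list then behaves like a birth--death chain with mean $(1-a)/a$, and each waiting line like one with mean $a/(1-a)$.
Thus $IW$ averages to about $RN$ whatever the value of $a$.
Since $\E I=\Delta$, this suggests a waiting population of order $RN/\Delta$.
The difficulty is that $a$ is itself random and is determined by the tokens.

Our starting point is an idea of You~\cite{You} for a single dispatcher.
No transition changes both idleness and the waiting lines, so the generator applied to a product of two potentials has no cross term.
Combined with a cubic potential, this bounds idleness-weighted queue tails by ordinary ones, and the population balance closes the estimate.
That argument uses the fact that waiting lines cannot grow while any server is idle, and its moment bounds require $\Delta=O(\sqrt N)$.
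The first property fails with two dispatchers.
We control the resulting error with a cubic potential of the \emph{differences} between token counts (Lemma~\ref{lem:imbalance}), and we remove the restriction on $\Delta$ by reweighting the Cauchy--Schwarz step (Theorem~\ref{thm:tail}).
The lower bounds use convex functions of the token differences and a coupling with independent token lists.

\paragraph{Relation to earlier work.}
Table~\ref{tab:regimes} places the results by regime and number of dispatchers.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llccc@{}}
\toprule
Regime & Spare capacity & $R=1$ & Fixed $R\ge2$ & $R\to\infty$\\
\midrule
Fixed load & $\Delta\asymp N$ & \cite{Stolyar2015} & \cite{Stolyar2017}, Theorem~\ref{thm:order} & Theorem~\ref{thm:order}\\
Sub-Halfin--Whitt & $\sqrt N\ll\Delta\ll N$ & \cite{LiuYing2020} & Theorem~\ref{thm:mean} & Theorems~\ref{thm:order},~\ref{thm:mean}\\
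Halfin--Whitt & $\Delta\asymp\sqrt N$ & \cite{Mukherjee2016,You} & Theorem~\ref{thm:hw} & Theorems~\ref{thm:order},~\ref{thm:mean}\\
Super-Halfin--Whitt & $1\ll\Delta\ll\sqrt N$ & \cite{LiuYing2022,You} & Theorem~\ref{thm:gamma} & Theorems~\ref{thm:order},~\ref{thm:mean}\\
NDS & $\Delta\asymp1$ & \cite{GuptaWalton,You} & Theorem~\ref{thm:gamma} & Theorem~\ref{thm:order}\\
\bottomrule
\end{tabular}
\caption{Results for JIQ with exponential service. Theorem~\ref{thm:order} gives the order of the mean delay. Theorem~\ref{thm:mean} gives its constant when $R=O(\Delta)$.}
\label{tab:regimes}
\end{table}

For several dispatchers, Stolyar's theorem~\cite{Stolyar2017} allows heterogeneous server pools.
In the homogeneous case, Theorem~\ref{thm:order} supplies the exact rate and lets both $R$ and $\rho$ vary.
Van der Boor, Borst, and van Leeuwaarden~\cite{Boor2017} studied unequal dispatcher loads at fixed $R$ and $\rho$, using a product form for a blocking version and fluid limits for the queueing version.
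Mitzenmacher~\cite{Mitzenmacher} derived fluid equations for $R$ proportional to $N$.
Zhou, Shroff, and Wierman~\cite{Zhou} treated other multi-dispatcher policies in heavy traffic with a fixed number of servers.
The survey~\cite{Survey} gives further background.

For one dispatcher, Eschenfeldt and Gamarnik~\cite{EG} found the Halfin--Whitt diffusion for join-the-shortest-queue, and Braverman~\cite{Braverman} proved its ergodicity and stationary convergence.
Mukherjee et al.~\cite{Mukherjee2016} showed that JIQ has the same transient limit.
Liu and Ying~\cite{LiuYing2020,LiuYing2022} obtained stationary bounds with finite buffers, and Gupta and Walton~\cite{GuptaWalton} proposed the NDS approximation for JIQ.
You~\cite{You} established the stationary JIQ limits in NDS, the super-Halfin--Whitt window, and the Halfin--Whitt regime.
Theorems~\ref{thm:gamma} and~\ref{thm:hw} reduce to those limits when $R=1$.

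Besides the product estimate, we take two further ingredients from~\cite{You}.
One is the identification of a limit from the ordinary and idleness-weighted balance equations, and the other is an attraction theorem quoted in Appendix~\ref{app:profile}.
The quadratic population balance belongs to the drift method~\cite{Eryilmaz,Hurtado}.
Comparing reflected diffusions driven by the same noise is classical~\cite{Tanaka}.

\paragraph{Organization.}
Section~\ref{sec:model} describes the protocol and states the results.
Section~\ref{sec:estimates} proves estimates that are uniform in $N$, $R$, and $\Delta$, and Section~\ref{sec:proofs} derives the theorems from them.
The appendices treat stability and the occupancy profile.

\section{Dispatchers and stationary performance}
\label{sec:model}

The system has $N$ first-come, first-served queues with unlimited waiting room and independent rate-one exponential service times.
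Jobs reach $R$ dispatchers in independent Poisson streams of rate $\lambda/R$ each, where $\lambda=N-\Delta$ and $0<\Delta<N$.
The load is $\rho=\lambda/N$.
Throughout the paper, routing follows the version of JIQ in which unused tokens are withdrawn, as in~\cite{Stolyar2017,Boor2017}.

\begin{assumption}[Token protocol]
A server that becomes idle places a token at a uniformly chosen dispatcher.
A dispatcher holding tokens sends an arriving job to the owner of one of them and discards that token.
A dispatcher holding none sends the job to a server chosen uniformly from all $N$.
If that server is idle, its token is withdrawn.
\end{assumption}

Every idle server thus owns exactly one token.
Let $I_r$ be the number of tokens at dispatcher $r$, and let $w_i$ be the number of jobs waiting at server $i$, excluding the job in service.
Define
\[
 I=\sum_{r=1}^R I_r,\qquad B=N-I,\qquad W=\sum_{i=1}^N w_i,\qquad Z=\#\{i:w_i\ge1\},\qquad M=B-Z.
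\]
Here $B$ counts busy servers, $M$ counts servers with exactly one job, and $S=B+W$ is the total population.
The token counts and the numbers of servers of each queue length form a Markov chain, regardless of how a dispatcher chooses among its tokens.
This chain has a unique stationary law (Lemma~\ref{lem:stability}), and all expectations refer to it.
Let $T$ be the stationary waiting time of a job.
Little's law and flow balance give
\[
 \E T=\E W/\lambda,\qquad \Pp(T>0)=\E Z/\lambda.
\]

\subsection{Delay at every system size}

\begin{theorem}[Order of the mean waiting time]
\label{thm:order}
For all $N\ge1$, $R\ge1$, and $0<\Delta<N$,
\[
 \E T\le\frac{\min\{77R/\rho,\,N\}}{\Delta}.
\]
There is an absolute constant $c>0$ such that, whenever $R\ge2$ and $\rho\ge1/2$,
\[
 \E T\ge c\,\frac{\min\{R,N\}}{\Delta}.
\]
\end{theorem}

Along any sequence with $R\ge2$ and $\rho\ge1/2$, it follows that $\E T\to0$ if and only if $R/\Delta\to0$.
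The number of dispatchers compatible with vanishing delay is thus $o(N)$ at fixed load and $o(\sqrt N)$ in the Halfin--Whitt regime.
In NDS, the delay stays bounded if and only if $R$ does.

\subsection{Stationary limits in heavy traffic}

We now let $R$ and $\Delta$ depend on $N$ and assume that
\begin{equation}
 N\to\infty,\qquad \Delta/N\to0,\qquad \limsup R/\Delta<\infty.
 \label{eq:ht}
\end{equation}
For $R\ge2$, Theorem~\ref{thm:order} shows that these are exactly the many-server heavy-traffic sequences with bounded mean delay.

\paragraph{NDS and the super-Halfin--Whitt window.}
When $\Delta\ll\sqrt N$, the tokens equilibrate much faster than the waiting population.
Each dispatcher then adds one to the shape parameter of the limit.

\begin{theorem}[Gamma limit]
\label{thm:gamma}
Suppose that~\eqref{eq:ht} holds, $R$ is fixed, and $\Delta/\sqrt N\to0$.
Then $\Delta W/N$ converges in distribution to a Gamma variable $Y$ with shape $R+1$ and rate one, and moments of every order below two converge.
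If $\Delta\to\beta\in(0,\infty)$, then $\Pp(T>0)\to\E[Y/(\beta+Y)]$.
\end{theorem}

\paragraph{The Halfin--Whitt regime.}
When $\Delta/\sqrt N\to\beta\in(0,\infty)$, every token list remains visible in the limit.
Let $\omega_1,\ldots,\omega_R$ be independent Brownian motions, each with variance $2/R$ per unit time, and write $\xi=\sum_r\xi_r$.
Consider the diffusion $(\xi_1,\ldots,\xi_R,\zeta)$ on $[0,\infty)^{R+1}$ given by
\begin{equation}
 \dd\xi_r=\frac{\beta-\xi-\zeta}{R}\,\dd t+\dd\omega_r+\dd\ell_r,\qquad
 \dd\zeta=-\zeta\,\dd t+\sum_r\dd\ell_r.
 \label{eq:diffusion}
\end{equation}
Each $\ell_r$ is continuous and nondecreasing, starts at zero, and increases only when $\xi_r=0$.

\begin{theorem}[Halfin--Whitt limit]
\label{thm:hw}
The system~\eqref{eq:diffusion} is well posed and has exactly one invariant law.
If $R$ is fixed and $\Delta/\sqrt N\to\beta\in(0,\infty)$, the stationary process $(I_1,\ldots,I_R,W)/\sqrt N$ converges in distribution on bounded time intervals to the stationary solution of~\eqref{eq:diffusion}.
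Moreover,
\[
 \Delta\E T\longrightarrow\kappa_R(\beta):=\beta\,\E\zeta=R+1-2\Var\xi,
\]
where the moments are taken under the invariant law.
\end{theorem}

\paragraph{Mean delay across regimes.}
The next theorem covers all sequences in~\eqref{eq:ht}, up to passing to subsequences.

\begin{theorem}[Sharp mean waiting time]
\label{thm:mean}
Suppose that~\eqref{eq:ht} holds.
If $R\to\infty$, then $\Delta\E T/R\to1$.
If $R$ is fixed, then
\[
 \Delta\E T\longrightarrow
 \begin{cases}
 R+1,&\Delta/\sqrt N\to0,\\
 \kappa_R(\beta),&\Delta/\sqrt N\to\beta\in(0,\infty),\\
 R-1,&\Delta/\sqrt N\to\infty.
 \end{cases}
\]
If also $R/\Delta\to0$, the same limits hold with $\Pp(T>0)$ in place of $\E T$.
\end{theorem}

The last case separates one dispatcher from two.
With one dispatcher, the delay is $o(1/\Delta)$ once $\Delta\gg\sqrt N$.
With two, it is asymptotic to $1/\Delta$, because the difference between the token counts wanders until one list is empty.

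\section{Uniform estimates for stationary limits}
\label{sec:estimates}

In this section, $C$ denotes an absolute constant, and
\[
 \Lambda=RN/\Delta
\]
is the anticipated scale of the waiting population.

\subsection{Balance equations}

Let $\theta=R^{-1}\#\{r:I_r=0\}$ be the fraction of dispatchers without tokens.
Each server receives randomly routed jobs at rate $a=\rho\theta$, so $aN=\lambda\theta$.
The transitions and their rates are
\[
 \begin{array}{llll}
 I_r\to I_r+1: & M/R,\qquad\qquad & I_r\to I_r-1: & (\lambda/R)\ind_{\{I_r>0\}}+aI_r,\\[2pt]
 w_i\to w_i+1: & a\,\ind_{\{i\text{ busy}\}}, & w_i\to w_i-1: & \ind_{\{w_i>0\}}.
 \end{array}
\]
Write $\cL$ for the generator.

\begin{lemma}[Stability]
\label{lem:stability}
The chain is irreducible and positive recurrent, and $W$ has finite moments of all orders.
Every function $f$ of the state with at most polynomial growth satisfies $\E\cL f=0$.
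\end{lemma}

The proof is in Appendix~\ref{app:stability}.
No transition changes both the token counts and the waiting counts.
Hence, if $f$ depends only on the former and $\Phi$ only on the latter, and both have polynomial growth,
\begin{equation}
 \E[\Phi\,\cL f]+\E[f\,\cL\Phi]=0.
 \label{eq:product}
\end{equation}

For $k\ge0$, let $Z_k$ be the number of busy servers with $w_i\ge k$, so that $Z_0=B$ and $Z_1=Z$.
Define
\[
 H_k=\sum_i(w_i-k)^+,\qquad
 \Psi_k=\sum_i\binom{(w_i-k)^++1}{2},\qquad
 \Gamma=R\sum_r\binom{I_r}{2}.
\]
Then $H_0=W$, $H_1=W-Z$, $H_k\le\Psi_k$, and, by Cauchy--Schwarz,
\begin{equation}
 H_k^2\le2Z\Psi_k,\qquad I^2\le R\sum_rI_r^2=2\Gamma+RI.
 \label{eq:pointwise}
\end{equation}
Using $M-\lambda=\Delta-I-Z$, the transition rates give
\begin{align}
 \cL I&=M-\lambda(1-\theta)-aI=\Delta-I-Z+aB,\qquad \cL W=aB-Z,\label{eq:gen-I}\\
 \cL\Gamma&=I(\Delta-I-Z)+R\lambda(1-\theta)-2a\Gamma,\label{eq:gen-Gamma}\\
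 \cL\Psi_k&=aZ_k-(1-a)H_k,\qquad
 \cL\sum_i\binom{(w_i-k)^++1}{3}=H_k-(1-a)\Psi_k.\label{eq:gen-Psi}
\end{align}
Taking expectations, we obtain
\begin{gather}
 \E I=\Delta,\qquad \E Z=\E[aB]=\E[(1-a)W],\qquad \E[(1-a)\Psi_k]=\E H_k,
 \label{eq:first}\\
 \E[IZ]+\Var I+2\E[a\Gamma]=R\lambda(1-\E\theta)\le RN.
 \label{eq:token-balance}
\end{gather}
The excess population $U=S-N=W-I$ increases at rate $\lambda$ and decreases at rate $B$.
Thus $\cL U^2=2U(I-\Delta)+\lambda+B$, and
\begin{equation}
 \Delta\E W=\E[IW]+\lambda-\Var I.
 \label{eq:population}
\end{equation}
Equation~\eqref{eq:token-balance} controls $\E[IZ]$, whereas~\eqref{eq:population} calls for $\E[IW]$.
The next subsection closes this gap.

\subsection{Idleness-weighted tails}

With one dispatcher, $aI$ is identically zero.
The following lemma replaces that identity by limiting how many tokens are held elsewhere while some dispatcher has none.

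\begin{lemma}[Token imbalance]
\label{lem:imbalance}
We have $\E[a\sum_rI_r(I_r+1)]\le4\Delta$.
In particular, $\E[a\Gamma]\le2R\Delta$ and $\E[aI^2]\le4R\Delta$.
\end{lemma}

\begin{proof}
We may assume $R\ge2$.
The function $f(d)=(|d|^3-|d|)/6$ satisfies $f(d+1)+f(d-1)-2f(d)=|d|$ on the integers.
Fix $r\ne s$ and put $d=I_r-I_s$.
Token placements contribute $M|d|/R$ to $\cL f(d)$.
Token uses contribute $\lambda|d|/R$, less the increments of the moves that are blocked at an empty list.
If $I_r=0$, the blocked increment is $f(I_s+1)-f(I_s)=\binom{I_s+1}{2}$.
For $d\ge0$, withdrawals contribute
\[
 a\left\{-I_r\binom d2+I_s\binom{d+1}2\right\}
 =a\left\{-d\binom d2+I_sd\right\}\le aI_rI_s,
\]
and the case $d<0$ is symmetric.
Summing over ordered pairs and using $\sum_{r\ne s}|I_r-I_s|\le2RI$, we find
\[
 \cL\sum_{r\ne s}f(I_r-I_s)\le2(M+\lambda)I+aI^2-aN\sum_sI_s(I_s+1).
\]
Since $M\le N-I$, the first two terms sum to at most $4NI$.
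Take expectations and use~\eqref{eq:pointwise}.
\end{proof}

\begin{theorem}[Uniform weighted tail estimates]
\label{thm:tail}
For all $N$, $R$, $\Delta$, and $k\ge0$,
\begin{align}
 \E[I(I+Z+\Delta)\Psi_k]&\le(5RN+32\Delta^2)\E H_k+10RN\Delta,\label{eq:tail-Psi}\\
 (\E[IH_k])^2&\le74RN\Delta\,\E H_k+20RN\min\{\Delta^2,RN\},\label{eq:tail-H}\\
 \E[M\Psi_k]&\le N\E H_k+\E[I\Psi_k].\label{eq:tail-M}
\end{align}
\end{theorem}

\begin{proof}
Note that $\lambda(1-\theta)\le N(1-a)$.
Applying~\eqref{eq:product} to $I\Psi_k$ gives
\[
 \E[M\Psi_k]\le N\E[(1-a)\Psi_k]+\E[aI\Psi_k]+\E[(1-a)IH_k].
\]
By~\eqref{eq:first} and $H_k\le\Psi_k$, this proves~\eqref{eq:tail-M}.

Next apply~\eqref{eq:product} to $\Gamma\Psi_k$.
Since $\cL\Psi_k\le aN$, equation~\eqref{eq:gen-Gamma} and Lemma~\ref{lem:imbalance} give
\begin{equation}
 \E[I(I+Z)\Psi_k]\le\Delta\E[I\Psi_k]+A_k,\qquad A_k:=RN\E H_k+2RN\Delta.
 \label{eq:J}
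\end{equation}
We claim that
\begin{equation}
 \Delta\E[I\Psi_k]\le2A_k+16\Delta^2\E H_k.
 \label{eq:IPsi}
\end{equation}
If $\Delta>N/4$, the bounds $I\le N$ and $1-a\ge\Delta/N$ give $\Delta\E[I\Psi_k]\le N^2\E H_k$, which suffices.
Suppose that $\Delta\le N/4$.
The quantity $I(2\Delta-I-Z)$ is at most $\Delta^2$, and it is positive only if $M=N-I-Z\ge N/2$.
Therefore
\[
 2\Delta I\le I(I+Z)+2\Delta^2M/N.
\]
Multiply by $\Psi_k$ and use~\eqref{eq:J}, \eqref{eq:tail-M}, and $2\Delta^2/N\le\Delta/2$ to obtain
\[
 2\Delta\E[I\Psi_k]\le\Delta\E[I\Psi_k]+A_k+2\Delta^2\E H_k+\tfrac12\Delta\E[I\Psi_k].
\]
This proves~\eqref{eq:IPsi}.
Together, \eqref{eq:J} and~\eqref{eq:IPsi} give~\eqref{eq:tail-Psi}.

Finally, \eqref{eq:pointwise} and Cauchy--Schwarz yield
\[
 (\E[IH_k])^2\le\E\left[\frac{IZ}{Z+\Delta}\right]\cdot2\E[I(Z+\Delta)\Psi_k].
\]
The first factor is at most $\min\{\Delta,RN/\Delta\}$, by $\E I=\Delta$ and~\eqref{eq:token-balance}.
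Substituting~\eqref{eq:tail-Psi} gives~\eqref{eq:tail-H}.
\end{proof}

\begin{proposition}[Moment bounds]
\label{prop:moments}
For all $N$, $R$, and $\Delta$,
\begin{gather}
 \E[IW]\le76RN,\qquad \E W\le77\Lambda,\qquad \E[aI]\le20R,\label{eq:m1}\\
 \E[I(I+Z+\Delta)\Psi_0]+\E[IW^2]\le C\Delta(\Lambda^2+RN),\label{eq:m2}\\
 \E W^2\le C(\Lambda^2+RN),\qquad \E H_1\le C\Lambda(R/\Delta+\Delta/N).\label{eq:m3}
\end{gather}
\end{proposition}

\begin{proof}
Put $x=\E[IW]/(RN)$.
By~\eqref{eq:population}, $\Delta\E W\le RN(x+1)$.
Then~\eqref{eq:tail-H} with $k=0$ gives $x^2\le74(x+1)+20$, so $x\le76$ and $\E W\le77\Lambda$.

Put $\alpha=\Delta\E a/R$.
Cauchy--Schwarz and Lemma~\ref{lem:imbalance} give $\E[aI]\le2R\sqrt\alpha$.
Since $N\E a=\E Z+\E[aI]$, we obtain $\alpha\le77+2\sqrt\alpha$ and hence $\sqrt\alpha\le10$.
This completes~\eqref{eq:m1}.
The bound~\eqref{eq:m2} follows from~\eqref{eq:tail-Psi} and $W^2\le2Z\Psi_0$.

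For the second moment, we use
\[
 \cL\binom{U^++1}{3}=\lambda U^++(I-\Delta)\binom{U^+}{2}.
\]
As $U^+\le W$, stationarity gives $\Delta\E\binom{U^+}2\le N\E W+\frac12\E[IW^2]$.
Since $\Lambda\ge N/\Delta\ge1$, it follows that $\E(U^+)^2\le C(\Lambda^2+RN)$.
The inequality $W\le U^++I$ implies $W^2\le(U^+)^2+2IW$, which proves the first bound in~\eqref{eq:m3}.

By~\eqref{eq:first}, $\E H_1=\E[aW]$.
Applying~\eqref{eq:product} to $IW$ and using $B+I=N$, we find
\[
 N\E[aW]=\E[W(I+Z-\Delta)]+\E[I(Z-aB)]+\E[aIW]\le\E W^2+3\E[IW].
\]
The last bound follows because $(\Lambda^2+RN)/N=\Lambda(R/\Delta+\Delta/N)$.
\end{proof}

\subsection{Token moments and averaging}

When $\Delta^2\ll RN$, the tokens can be averaged out at a fixed level of congestion.
This requires a bound on $\Gamma$ without the weight $a$.

\begin{lemma}[Token moments]
\label{lem:tokens}
For all parameters,
\begin{equation}
 \E[\Gamma(I+Z)]\le\Delta\E\Gamma+RN\Delta.
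 \label{eq:token-cubic}
\end{equation}
If $2\Delta(R+\Delta)\le RN$, then
\[
 \E[\Gamma(I+Z)]\le CRN\Delta,\qquad \E I^2\le R\Delta+C\Delta\sqrt{RN}.
\]
\end{lemma}

\begin{proof}
Dropping the withdrawal terms, which are nonpositive, gives
\[
 \cL\Bigl[R^2\sum_r\binom{I_r}3\Bigr]\le(\Delta-I-Z)\Gamma+R\lambda I.
\]
This proves~\eqref{eq:token-cubic}.

Now assume $2\Delta(R+\Delta)\le RN$.
Put $\gamma=R/\Delta$, $z=1/(1+\gamma)$, and $F=\sum_rz^{I_r}$.
Since $\lambda-zN=RN/(R+\Delta)-\Delta\ge RN/\{2(R+\Delta)\}$,
\[
 \cL F\ge\gamma\left\{(\lambda-zN)\frac FR-\lambda\theta\right\}
 \ge\gamma N\left\{\frac{F}{2(R+\Delta)}-a\right\}.
\]
We apply stationarity to $F\Gamma$.
At a jump of one token count between $j$ and $j+1$, the product of the increments of $F$ and $\Gamma$ is $-Rj(1-z)z^j\ge-R$.
Token jumps have total rate at most $2N$, so the cross term is at least $-2RN$.
Since $0\le F\le R$, equations~\eqref{eq:gen-Gamma} and~\eqref{eq:token-balance} give
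\[
 \E[F\,\cL\Gamma]\ge-R\,\E[I(I+Z)+2a\Gamma]\ge-R(\Delta^2+RN)\ge-2R^2N.
\]
Using Lemma~\ref{lem:imbalance}, we conclude that
\[
 \frac{\gamma N}{2(R+\Delta)}\E[F\Gamma]\le2\gamma NR\Delta+2R^2N+2RN\le6R^2N.
\]
Thus $\E[F\Gamma]\le12R\Delta(R+\Delta)\le6R^2N$.

On $\{I\le2\Delta\}$, Jensen's inequality gives $F\ge Rz^{2/\gamma}\ge Re^{-2}$.
Hence $\Delta\E\Gamma\le6e^2RN\Delta+\frac12\E[\Gamma I]$, and~\eqref{eq:token-cubic} gives the bound on $\E[\Gamma(I+Z)]$.
By~\eqref{eq:pointwise},
\[
 (\E I^2)^2\le\Delta\E I^3\le CRN\Delta^2+R\Delta\E I^2,
\]
which gives the remaining bound.
\end{proof}

\begin{lemma}[Averaging over tokens]
\label{lem:averaging}
Suppose that~\eqref{eq:ht} holds and $\Delta^2/(RN)\to0$.
Then $\E I^2=o(RN)$.
If $\Phi$ is a fixed bounded Lipschitz function of $(W/\Lambda,Z/N)$, then
\[
 \E[\Phi IZ]=R\,\E[\Phi(N-Z)]+o(RN).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tokens} applies for large $N$ and gives $\E I^2=o(RN)$.
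Since $\Lambda=O(N)$, we have $|\cL\Phi|\le K(aN+Z)/\Lambda$ for a constant $K$.
Lemmas~\ref{lem:imbalance} and~\ref{lem:tokens} then give $\E[\Gamma\,\cL\Phi]=O(RN\Delta/\Lambda)=O(\Delta^2)$.
The terms $I(\Delta-I)$ and $2a\Gamma$ in~\eqref{eq:gen-Gamma} are $o(RN)$ in $L^1$.
Applying~\eqref{eq:product} to $\Gamma\Phi$ therefore yields
\[
 \E[\Phi IZ]=R\lambda\,\E[\Phi(1-\theta)]+o(RN).
\]
Likewise, $\E[I\,\cL\Phi]=O(N\Delta/\Lambda)=o(N)$.
Applying~\eqref{eq:product} to $I\Phi$ gives $\lambda\E[\Phi\theta]=\E[\Phi Z]+o(N)$, and the result follows.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

We first prove the finite-system bounds.
The limit theorems are then organized by the size of $\Delta^2/(RN)$.

\subsection{Delay at every system size}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
\emph{Upper bound.}
Proposition~\ref{prop:moments} gives $\E T\le77R/(\rho\Delta)$.
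Also, $1-a\ge\Delta/N$ and $\E[(1-a)W]=\E Z\le\lambda$ give $\E T\le N/\Delta$.

\emph{Bounded system size.}
Now let $R\ge2$ and $\rho\ge1/2$, and put $n=\min\{R,N\}$.
Level balance gives
\[
 \lambda\Pp(S=j)=\E[B\ind_{\{S=j+1\}}]\le\min\{j+1,N\}\Pp(S=j+1).
\]
Thus $S$ stochastically dominates both the stationary $M/M/N$ population and a Poisson variable of mean $\lambda$.
Since $W\ge(S-N)^+$, the product $\Delta\E T$ is at least the Erlang delay probability.
For each $N$, this probability is bounded away from zero over $\rho\ge1/2$.
It therefore suffices to treat $N\ge N_0$, where $N_0$ is an absolute constant chosen below.

\emph{The case $\Delta\le n/8$.}
Since $R(1-\theta)\le I$, we have $1-a\le\Delta/N+I/R$.
For the same reason, \eqref{eq:token-balance} gives $\Var I\le\lambda\Delta$.
By~\eqref{eq:first} and~\eqref{eq:population},
\[
 \E Z\le\frac\Delta N\E W+\frac{\E[IW]}R\le\Bigl(\frac1N+\frac1R\Bigr)\Delta\E W+\frac{\lambda\Delta}R.
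\]
On the other hand, $\E Z=\lambda\E\theta-\E[aI]\ge\lambda-\lambda\Delta/R-\Delta$.
Hence
\begin{equation}
 \Delta\E T\ge\frac{RN}{R+N}\Bigl(1-\frac{2\Delta}R-\frac\Delta\lambda\Bigr),
 \label{eq:lower-explicit}
\end{equation}
and the right side is at least $n/4$ in this case.

\emph{The case $\Delta>n/8$.}
Put $K=1+4\Delta/R$.
Let $f(d)=d^2/2$ for $|d|\le K$, and let $f(d)=K|d|-K^2/2$ otherwise.
This function is convex and $K$-Lipschitz, and its second difference equals one when $|d|\le K-1$.
For $d=I_1-I_2$, it follows that
\[
 \cL f(d)\ge\frac\lambda R\ind_{\{|d|\le K-1\}}-\frac{\lambda K}R\bigl(\ind_{\{I_1=0\}}+\ind_{\{I_2=0\}}\bigr)-aK(I_1+I_2).
\]
The dispatchers are exchangeable and $aI\le\lambda\theta$, so $\Pp(|d|\le K-1)\le4K\E\theta$.
Since $\E|d|\le2\Delta/R$, this probability is at least one half.
Thus
\[
 \E a\ge\frac{R}{16(R+4\Delta)}\ge\frac1{16(1+N)}.
\]
If $B<\lambda/4$, then $S<\lambda/2$ or $W>\lambda/4$.
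Markov's inequality and the Poisson lower-tail bound give
\[
 \E a\le\frac4\lambda\E[aB]+\Pp(B<\lambda/4)\le8\E T+e^{-\lambda/8}.
\]
Choose $N_0$ so that $e^{-N/16}\le1/\{32(1+N)\}$ for $N\ge N_0$.
Then
\[
 \E T\ge\frac{R}{256(R+4\Delta)}\ge\frac{n}{256(n+4\Delta)}\ge\frac{n}{3072\,\Delta}.\qedhere
\]
\end{proof}

\subsection{Collapse above one waiting job}

When the delay vanishes, almost every waiting job is alone in its line.
The balance equations then express the mean delay through $\Var I$.

\begin{lemma}[Ordinary and weighted collapse]
\label{lem:collapse}
If $R/\Delta\to0$ and $\Delta/N\to0$, then $\E H_1=o(\Lambda)$, $\E[IH_1]=o(RN)$, and
\begin{equation}
 \Delta\E T=R+1-\frac{2\Var I}{N}+o(R).
 \label{eq:variance-formula}
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:m3}.
For the second, we may pass to a subsequence on which $\Delta^2/(RN)$ converges in $[0,\infty]$.
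If the limit is zero, \eqref{eq:tail-H} gives the result.
Otherwise $\Lambda^2=O(RN)$.
For $K>0$, Cauchy--Schwarz, \eqref{eq:token-balance}, and~\eqref{eq:m2} give
\[
 \bigl(\E[IW\ind_{\{I>K\Delta\}}]\bigr)^2\le\E[IZ]\,\frac{2\E[I^2\Psi_0]}{K\Delta}=O\bigl((RN)^2/K\bigr).
\]
Hence $\E[IH_1]\le K\Delta\E H_1+O(RN/\sqrt K)$.
Let $N\to\infty$ and then $K\to\infty$.

Finally, $\lambda\E\theta=\E Z+\E[aI]=o(N)$ and $\E[a\Gamma]=o(RN)$.
Equation~\eqref{eq:token-balance} therefore gives $\E[IW]=RN-\Var I+o(RN)$.
Substituting this in~\eqref{eq:population} proves~\eqref{eq:variance-formula}.
\end{proof}

\subsection{Stationary limits in NDS and the super-Halfin--Whitt window}

When $R/\Delta$ has a positive limit, waiting lines of all lengths occur.
Their profile is geometric, as Appendix~\ref{app:profile} shows.

\begin{lemma}[Geometric occupancy]
\label{lem:profile}
Suppose that $\Delta/N\to0$ and $R/\Delta\to\gamma\in(0,\infty)$.
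Every subsequence has a further subsequence along which
\[
 \lim_{k\to\infty}\limsup_{N\to\infty}\E H_k/N=0
\]
and $(W/N,Z/N)$ converges in distribution to a pair $(y,z)$ satisfying $z=y/(1+y)$.
\end{lemma}

We can now make the relation $IW\approx RN$ precise at each level of congestion.

\begin{proposition}[Reciprocity of idleness and waiting]
\label{prop:reciprocity}
Suppose that~\eqref{eq:ht} holds and $\Delta^2/(RN)\to0$.
For every bounded Lipschitz function $h$,
\[
 \E[h(W/\Lambda)\,IW]=RN\,\E h(W/\Lambda)+o(RN).
\]
\end{proposition}

\begin{proof}
We may assume that $R/\Delta\to\gamma\in[0,\infty)$.
If $\gamma=0$, then $\E Z=o(N)$ and $\E[IH_1]=o(RN)$, so Lemma~\ref{lem:averaging} gives the result.

Let $\gamma>0$.
Write $\mu_N$ for the law of $(x,z)=(W/\Lambda,Z/N)$, and $\eta_N$ for its law after weighting by $I/\Delta$.
By~\eqref{eq:m2} and~\eqref{eq:m3}, $x$ has bounded second moments under both laws.
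Pass to a subsequence on which they converge to $\mu$ and $\eta$ and the conclusions of Lemma~\ref{lem:profile} hold.
That lemma and Lemma~\ref{lem:averaging} give
\[
 z=\frac{\gamma x}{1+\gamma x}\quad\mu\text{-almost surely},\qquad z\,\eta=\gamma(1-z)\,\mu.
\]
Consequently $x\,\eta=\mu$ on $\{z>0\}$, and $\mu\{z=0\}=0$.

It remains to show that $x\,\eta$ has no mass on $\{z=0\}$.
Since $W\le kZ+H_k$ and $\{z<\varepsilon\}$ is open, \eqref{eq:tail-H} gives
\[
 \int_{\{z<\varepsilon\}}x\,\dd\eta
 \le\liminf_N\frac{k\varepsilon N\Delta+\E[IH_k]}{RN}
 \le\frac{k\varepsilon}\gamma+\limsup_N\Bigl(\frac{74\,\E H_k}{\Lambda}\Bigr)^{1/2}.
\]
Let $\varepsilon\downarrow0$ and then $k\to\infty$.
Thus $x\,\eta=\mu$ everywhere.
Since $\E[h(x)IW]/(RN)=\int h(x)x\,\dd\eta_N$, uniform integrability completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Put $Y_N=\Delta W/N$ and $\widetilde Y_N=\Delta U/N$.
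By~\eqref{eq:m3}, $\E Y_N^2$ is bounded.
If $g$ has three bounded derivatives, Taylor expansion of $\E\cL g(\widetilde Y_N)=0$ gives
\[
 \E\bigl[(I/\Delta-1)g'(\widetilde Y_N)+g''(\widetilde Y_N)\bigr]=O(\Delta/N).
\]
Replacing $\widetilde Y_N$ by $Y_N$ introduces an error of order $(\E I^2+\Delta^2)/N$, which vanishes by Lemma~\ref{lem:averaging}.

Fix $s>0$ and choose $g$ with $g'(y)=ye^{-sy}$ for $y\ge0$.
Proposition~\ref{prop:reciprocity} gives $\E[(I/\Delta)g'(Y_N)]=R\,\E e^{-sY_N}+o(1)$.
The Laplace transform $\varphi$ of any subsequential limit therefore satisfies
\[
 (R+1)\varphi(s)+(1+s)\varphi'(s)=0.
\]
Hence $\varphi(s)=(1+s)^{-(R+1)}$.
The second-moment bound gives convergence of the lower moments.
If $\Delta\to\beta$, Lemma~\ref{lem:profile} shows that $Z/N$ converges in distribution to $Y/(\beta+Y)$, which proves the last assertion.
\end{proof}

\subsection{Stationary limits in the Halfin--Whitt regime}

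\begin{proof}[Proof of Theorem~\ref{thm:hw}]
\emph{Well-posedness.}
In terms of $\chi=\zeta-\xi$, the system~\eqref{eq:diffusion} becomes
\begin{equation}
 \dd\xi_r=\frac{\beta-2\xi-\chi}{R}\,\dd t+\dd\omega_r+\dd\ell_r,\qquad
 \dd\chi=(\xi-\beta)\,\dd t-\sum_r\dd\omega_r.
 \label{eq:chi}
\end{equation}
Each $\xi_r$ is now obtained from the one-dimensional Skorokhod map, which is Lipschitz in the uniform norm, and the drifts are affine.
Picard iteration gives a unique solution for any initial state and any c\`adl\`ag inputs added to these $R+1$ equations.
By Gronwall's inequality, the solution depends continuously on both, uniformly on bounded intervals.
The equation for $\zeta$ preserves nonnegativity.

\emph{Convergence.}
Let $A_r^0(t)$ count the arrivals that find dispatcher $r$ without tokens, and let $C_r(t)$ count the tokens withdrawn from it.
Then
\begin{align*}
 I_r(t)&=I_r(0)+\mathcal M_r(t)+\frac1R\int_0^t(\Delta-I-Z)\,\dd s+A_r^0(t)-C_r(t),\\
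 W(t)&=W(0)-\mathcal M_0(t)-\int_0^tZ\,\dd s+\sum_r\{A_r^0(t)-C_r(t)\}.
\end{align*}
Here $\mathcal M_r$ is the compensated difference between token placements and arrivals at dispatcher $r$.
The martingale $\mathcal M_0$ is the compensated count of completions at servers with waiting jobs.
The process $A_r^0$ increases only when $I_r=0$, so it is the Skorokhod regulator of the first equation.

Proposition~\ref{prop:moments} gives $\E C_r(t)=O(t)$, $\E H_1=O(1)$, and $\E\mathcal M_0(t)^2=O(t\sqrt N)$.
After division by $\sqrt N$, the terms $C_r$, $\mathcal M_0$, and $\int(W-Z)\,\dd s$ thus vanish uniformly in probability on bounded intervals.
The martingales $\mathcal M_1,\ldots,\mathcal M_R$ are orthogonal and have unit jumps.
Their predictable quadratic variations are $R^{-1}\int_0^t(M+\lambda)\,\dd s$, and $\E(N-M)=O(\sqrt N)$.
By the martingale functional central limit theorem~\cite[Theorem~2.1]{Whitt}, $(\mathcal M_r/\sqrt N)_r$ converges to $(\omega_r)_r$, independently of any subsequential limit of the initial states.
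The scaled initial states are tight by~\eqref{eq:m1} and $\E I=\Delta$.
Continuity of the solution map shows that every subsequential limit is a stationary solution of~\eqref{eq:diffusion}.

\emph{Uniqueness of the invariant law.}
Start two solutions from two invariant laws, drive them with the same Brownian motions, and mark the second by primes.
The pair is a Feller process whose time-averaged laws are tight.
It therefore has a stationary version with the given marginals.
For this version, put $\delta_r=\xi_r-\xi_r'$ and $\mathcal E=R\sum_r\delta_r^2+(\chi-\chi')^2$.
By~\eqref{eq:chi},
\[
 \dd\mathcal E=-4(\xi-\xi')^2\,\dd t-2R\sum_r\bigl(\xi_r'\,\dd\ell_r+\xi_r\,\dd\ell_r'\bigr).
\]
A stationary nonincreasing process is constant, so every term on the right vanishes.
Hence $\xi=\xi'$ at all times, $\chi-\chi'$ is constant, and $\delta_r\,\dd\ell_r=\delta_r\,\dd\ell_r'=0$.

Summing the first equation in~\eqref{eq:chi} over $r$ now gives $(\chi-\chi')\,\dd t=\sum_r(\dd\ell_r-\dd\ell_r')$.
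By the occupation-times formula, each coordinate $\xi_r$ or $\xi_r'$ spends zero Lebesgue time at the origin.
The right side is therefore singular, and $\chi=\chi'$.
It follows that $\dd(\delta_r^2)=0$, so each $\delta_r$ is constant.

Suppose that some $\delta_r$ is nonzero with positive probability.
Since $\sum_r\delta_r=0$, there are $r\ne s$ for which the time-zero event $\{\delta_r\delta_s\ne0\}$ has positive probability.
On this event, $\ell_r$ and $\ell_s$ vanish identically, so $\xi_r-\xi_s$ has the increments of $\omega_r-\omega_s$.
This contradicts tightness of $\xi_r(t)-\xi_s(t)$ as $t\to\infty$.
The two invariant laws therefore coincide.

\emph{Means.}
The bound $\E W^2=O(N)$ gives $\Delta\E T\to\beta\E\zeta$.
For fixed $R$, equations~\eqref{eq:pointwise}, \eqref{eq:token-balance}, and~\eqref{eq:token-cubic} give $\E I^3=O(N^{3/2})$.
Thus $\Var I/N\to\Var\xi$, and~\eqref{eq:variance-formula} gives the second expression for $\kappa_R(\beta)$.
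\end{proof}

\subsection{Mean delay across regimes}

Two ranges remain.
For $\Delta^2\gg RN$, we need a lower bound that stays sharp without uniform integrability of the idleness fluctuations.

\begin{lemma}[Large spare capacity]
\label{lem:large}
If $\Delta/N\to0$ and $\Delta^2/(RN)\to\infty$, then $\Delta\E T\ge R-1-o(R)$.
\end{lemma}

\begin{proof}
Note that $R/\Delta\to0$.
Fix $\varepsilon>0$ and put $c=(1+\varepsilon)\Delta+R$.
Let $\pi$ be the Euclidean projection onto the simplex $\{y\in[0,\infty)^R:\sum_ry_r=c\}$, and define
\[
 F(x)=\tfrac12|x|^2-\tfrac12|x-\pi(x)|^2-\frac cR\sum_rx_r.
\]
This function is convex, and $\partial_rF(x)=\pi_r(x)-c/R$.
In particular, $\sum_r\partial_rF=0$ and $\partial_rF\ge-c/R$.
For $x\ge0$, we have $\pi_r(x)=(x_r-\tau)^+$ with $\tau\ge-c/R$, so $\partial_rF(x)\le x_r$.

Let $e_r$ be the $r$th unit vector.
Suppose that $x\ge0$ and $\sum_rx_r\le c-R$.
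At $x$ and at each $x\pm e_r$, projection onto the simplex agrees with projection onto its affine hull.
At these points, $F(y)=\frac12|y|^2-(\sum_ry_r)^2/(2R)-c^2/(2R)$.
Using convexity at all other $x\ge0$, we obtain, for either sign,
\[
 \sum_r\{F(x\pm e_r)-F(x)\}\ge\frac{R-1}2\,\ind_{\{\sum_rx_r\le c-R\}}.
\]
Evaluate $F$ at the token vector.
A move blocked at an empty list would have increased $F$ by at most $c/R$, and a withdrawal from list $r$ decreases it by at most $I_r$.
Therefore
\[
 R\,\cL F\ge(R-1)\frac{M+\lambda}2\ind_{\{I\le c-R\}}-c\lambda\theta-aR\sum_rI_r^2.
\]
Since $\Var I\le RN=o(\Delta^2)$, we have $\Pp(I\le c-R)\to1$.
Also, $\E M/N\to1$, and the last term has mean at most $4R\Delta=o(RN)$.
Hence $c\lambda\E\theta\ge(R-1)N-o(RN)$.
By~\eqref{eq:m1}, $\lambda\E\theta=\E Z+\E[aI]\le\E W+20R$.
Thus $(1+\varepsilon)\Delta\E T\ge R-1-o(R)$, and $\varepsilon$ is arbitrary.
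\end{proof}

For $\Delta^2\asymp RN$, tokens and waiting jobs evolve on the same time scale.
When $R\to\infty$, comparison with independent token lists shows that the variance term in~\eqref{eq:variance-formula} is negligible.

\begin{lemma}[Intermediate spare capacity]
\label{lem:intermediate}
If $\Delta/N\to0$, $R\to\infty$, and $\Delta^2/(RN)$ has a limit in $(0,\infty)$, then $\Var I=o(RN)$.
\end{lemma}

\begin{proof}
Here $m=\Delta/R\to\infty$ and $\Lambda^2=O(RN)$.
Put $b=\lambda m/(1+m)$ and add counters $J_1,\ldots,J_R$ to the chain.
Each arrival at dispatcher $r$ replaces $J_r$ by $(J_r-1)^+$.
Each token placed there increases $J_r$ by one with probability $\min\{1,b/M\}$, and further increases occur at rate $(b-M)^+/R$.
Taken alone, the counters are independent birth--death chains with rates $b/R$ and $\lambda/R$.
Their stationary laws are geometric with mean $m$.
Both marginal chains are positive recurrent, so the enlarged chain has a stationary law with these marginals.
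Under it, $J=\sum_rJ_r$ satisfies $\E J=\Delta$ and $\Var J=Rm(1+m)=O(N)$.

An arrival at dispatcher $r$ does not increase $|I_r-J_r|$.
Accounting for unmatched increases and for withdrawals, we obtain
\[
 \cL\sum_r(I_r-J_r)^2\le\frac2R(M-b)(I-J)+|M-b|+2a\sum_rI_rJ_r.
\]
We have $\E|M-b|\le\E(I+Z)+N-b=o(N)$.
By Lemma~\ref{lem:imbalance} and Cauchy--Schwarz,
\[
 \Bigl(\E\Bigl[a\sum_rI_rJ_r\Bigr]\Bigr)^2\le4\Delta\,R(m+2m^2)=O(\Delta^3/R)=o(N^2).
\]
Since $\E(I-J)=0$ and $M=N-I-Z$, stationarity gives $\Cov(I+Z,I-J)\le o(RN)$.
By~\eqref{eq:token-balance} and~\eqref{eq:m3}, $|\Cov(I+Z,J)|=O(\sqrt{RN}\sqrt N)=o(RN)$.
Thus $\Var I+\Cov(I,Z)\le o(RN)$.

On the other hand, \eqref{eq:population} and Lemma~\ref{lem:collapse} give
\[
 \Cov(I,Z)=\Cov(I,W)-\Cov(I,H_1)\ge\Var I-\lambda-o(RN).
\]
Hence $2\Var I\le\lambda+o(RN)$, which proves the claim because $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
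We may assume that $\Delta^2/(RN)$ converges in $[0,\infty]$.
If the limit is zero, Proposition~\ref{prop:reciprocity} with $h=1$, Lemma~\ref{lem:averaging}, and~\eqref{eq:population} give $\Delta\E T=R+1+o(R)$.

Otherwise $R/\Delta\to0$, and~\eqref{eq:variance-formula} applies.
If the limit is finite, use Lemma~\ref{lem:intermediate} when $R\to\infty$ and Theorem~\ref{thm:hw} when $R$ is fixed.
If the limit is infinite, Lemma~\ref{lem:large} and~\eqref{eq:variance-formula} give
\[
 R-1-o(R)\le\Delta\E T\le R+1+o(R),
\]
which settles the case $R\to\infty$.

For fixed $R$ and $\Delta/\sqrt N\to\infty$, it remains to show that $\liminf\Var I/N\ge1$.
Put $X_N=(U+\Delta)/\sqrt N$.
Then $(I-\Delta)/\sqrt N=W/\sqrt N-X_N$.
Since $\E W/\sqrt N\to0$ and $\Var I\le RN$, the variables $X_N$ are uniformly integrable.
Applying the generator to $e^{\mathrm isX_N}$ gives
\[
 \E\bigl[(s^2+\mathrm isX_N)e^{\mathrm isX_N}\bigr]\longrightarrow0.
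\]
The characteristic function $\varphi$ of any limit thus satisfies $\varphi'(s)=-s\varphi(s)$.
Hence $(I-\Delta)/\sqrt N$ converges to a standard normal variable, and Fatou's lemma gives the required bound.

Finally, $\E T-\Pp(T>0)=\E H_1/\lambda$.
By Lemma~\ref{lem:collapse}, this is $o(R/\Delta)$ when $R/\Delta\to0$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The delay of JIQ is governed by the spare capacity per dispatcher.
For two or more dispatchers and load at least one half, its mean has order $\min\{R,N\}/\Delta$.
In heavy traffic with bounded delay, the numerator is asymptotic to $R$ for a growing number of dispatchers.
For a fixed number, it equals $R+1$ below the Halfin--Whitt scale and $R-1$ above it.

We have determined only the order, and not the constant, at fixed load and when $R/\Delta\to\infty$.
When $\Delta\ll\min\{R,N\}$, the bound~\eqref{eq:lower-explicit} shows that~\eqref{eq:lu} is an asymptotic lower bound, and a matching upper bound remains open.
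Our proofs also assume equal dispatcher loads, exponential service, and withdrawal of unused tokens.
Without withdrawal, a single arrival can change both a token list and a waiting line, so the product identity acquires a cross term that would have to be estimated.

\appendix

\section{Stability and stationary generator identities}
\label{app:stability}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
From any state, completions followed by arrivals lead to the state in which every server holds exactly one job.
From there, randomly routed arrivals can create any waiting counts, and completions at the one-job servers can create any token counts.
The chain is therefore irreducible.

For $1<z<1/\rho$, the bound $a\le\rho$ gives
\[
 \cL\sum_iz^{w_i}\le(z-1)(\rho-1/z)\sum_iz^{w_i}+N(1-1/z).
\]
The Foster--Lyapunov criterion~\cite[Theorem~4.2]{MT} yields positive recurrence and $\E\sum_iz^{w_i}<\infty$.
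The total jump rate is at most $2N$, so every stationary integrable function $f$ satisfies $\E\cL f=0$.
\end{proof}

\section{The stationary occupancy profile}
\label{app:profile}

Consider the equations
\begin{equation}
 \dot u_k=u_1(u_{k-1}-u_k)-(u_k-u_{k+1}),\qquad k\ge1,\qquad u_0=1.
 \label{eq:flow}
\end{equation}
We use the following result, which is the case $F(z)=z$ of~\cite[Theorem~7]{You}.
Let $u(0)$ be a nonincreasing $[0,1]$-valued sequence with finite sum $y$.
Then~\eqref{eq:flow} has a global solution within the class of such sequences, and this solution converges in $\ell^1$ to $((y/(1+y))^k)_{k\ge1}$.
The right side of~\eqref{eq:flow} is Lipschitz in the supremum norm on $[0,1]^{\mathbb N}$, so no other $[0,1]$-valued solution has the same initial value.

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Here $\Lambda\asymp N$ and $RN=o(N^2)$.
The stationary processes $u_k^N=Z_k/N$, $k\ge1$, have drifts
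\[
 a(u^N_{k-1}-u^N_k)-(u^N_k-u^N_{k+1}),\qquad u^N_0=1-I/N.
\]
Their martingale parts have predictable quadratic variation at most $2t/N$.
Jointly with the $1$-Lipschitz process $A^N(t)=\int_0^ta\,\dd s$, they converge along a subsequence to continuous processes $(u_k)_{k\ge1}$ and $A$.
Integrating~\eqref{eq:gen-I} and using $\E I=o(N)$ shows that $A^N(t)-\int_0^tu_1^N\,\dd s\to0$ in $L^1$ for each $t$.
Thus $\dd A=u_1\,\dd t$, and the limit solves~\eqref{eq:flow}.

The limit is stationary, and $\E\sum_{k\ge1}u_k(0)\le\liminf\E W/N<\infty$.
By the quoted theorem, $\sup_k|u_k(t)-u_1(t)^k|\to0$ almost surely as $t\to\infty$.
Stationarity forces $u_k(0)=z^k$ for all $k$, where $z=u_1(0)$, and summability gives $z<1$.
In particular, $M/N$ converges in distribution to $1-z>0$.

By~\eqref{eq:tail-M} and~\eqref{eq:m2}, $\E[M\Psi_0]=O(N^2)$.
Also, $H_k\le\Psi_0/k$ for $k\ge1$, and $\E W^2=O(N^2)$.
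For a constant $K$ and every $\varepsilon>0$, it follows that
\[
 \frac{\E H_k}N\le\frac{\E[M\Psi_0]}{\varepsilon kN^2}+\frac{\E[W\ind_{\{M<\varepsilon N\}}]}N
 \le\frac K{\varepsilon k}+K\sqrt{\Pp(M<\varepsilon N)}.
\]
Letting $N\to\infty$, then $k\to\infty$, and then $\varepsilon\downarrow0$ proves the tail bound.
Since $W/N=\sum_{j=1}^ku_j^N+H_k/N$, the pair $(W/N,Z/N)$ converges in distribution to $(z/(1-z),z)$.
\end{proof}

\end{document}
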